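\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\RRP{\mathbb R\mathrm P}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Weakly Inscribed Polyhedra from Prismatoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Schlenker determined the graphs of the convex polyhedra in $\RRP^3$
whose vertices lie on a sphere and whose interiors meet that sphere. We give a
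short, elementary and self-contained proof of their theorem.

The polyhedra are constructed directly. From the graph we build two convex
polygons, place them in parallel planes, and bend these planes into the sheets
of a hyperboloid. One application of the implicit function theorem keeps the
quadrilaterals between the sheets planar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which combinatorial types of convex polyhedra can be realized with all vertices
on a given quadric? The question was raised by Steiner~\cite{steiner} in 1832.
It belongs to projective geometry, and in projective space a convex polyhedron
with its vertices on a sphere may cross that sphere.

\begin{definition}
A convex polyhedron $P\subset\RRP^3$ with all vertices on a sphere $S$ is
\emph{weakly inscribed} to $S$ if its interior meets $S$. If not, it is
\emph{strongly inscribed}.
\end{definition}

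Steinitz~\cite{steinitz} found the first types that cannot be strongly inscribed
to a sphere, and those that can were characterized by Hodgson, Rivin and
Smith~\cite{hrs}. Danciger, Maloni and Schlenker~\cite{dms} treated the
one-sheeted hyperboloid and the cylinder. Weak inscription in projective space
was studied by Chen and Padrol~\cite{cp}, and the case of the sphere was settled
by Chen and Schlenker~\cite{cs}. The purpose of this paper is to give a simple
proof of their result.

\medskip

As in~\cite{cs}, one vertex counts as a $1$-cycle and one edge as a $2$-cycle.
A \emph{cycle cover} of a graph will always mean two disjoint cycles that
together contain every vertex. Given a cycle cover, an edge is \emph{red} (r) if
its ends are on the same cycle, and \emph{blue} (b) if they are not.

\begin{theorem}[Combinatorial characterization, \cite{cs}]\label{thm:comb}
Let $\Gamma=(V,E)$ be a $3$-connected planar graph. Some polyhedron weakly
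inscribed to a sphere has $1$-skeleton $\Gamma$ if and only if
\begin{enumerate}[label={\rm\bf(C\arabic*)}]
\item\label{C1} $\Gamma$ has a cycle cover, for which
\item\label{C2} some closed walk traverses every edge at least once, and its
colors repeat the word {\rm bbr} if one of the two cycles is a $1$-cycle, and
the word {\rm br} if neither is.
\end{enumerate}
\end{theorem}

We obtain it together with its companion in terms of weights.

\begin{theorem}[Linear programming characterization, \cite{cs}]\label{thm:lp}
Theorem~\ref{thm:comb} remains true if~\ref{C2} is replaced by the existence of
a function $w\colon E\to\RR$ such that
\begin{enumerate}[label={\rm\bf(W\arabic*)}]
\item\label{W1} red edges have positive weight and blue edges have negative weight;
\item\label{W2} the total weight of the edges at a vertex $v$ is $-2\pi$ if $v$
is a $1$-cycle of the cover, and is $0$ otherwise.
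\end{enumerate}
\end{theorem}

The proof in~\cite{cs}, the only one we know of, shows that the dihedral angles
give a homeomorphism from a space of polyhedra to a space of weighted graphs.
For this it establishes properness, derives infinitesimal rigidity from
Alexandrov's theorem through the Pogorelov map, and determines the topology of
the parameter spaces in order to compute the degree of a covering.

None of these steps is needed for the two theorems above, since they ask for only
one polyhedron with the given graph. We read the weights as angles of two
\emph{Euclidean polygons}. Condition~\ref{W2} then says that the normal fans of
the polygons can be interlaced as the blue edges prescribe, and the polyhedron is
a small deformation of the prismatoid that they span. We use only basic
facts on polytopes and plane graphs, the geometry of circles, and the implicit
function theorem.

\begin{remark}
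Several ingredients have precedents. The weights in Section~\ref{sec:nec} are the
signed dihedral angles of~\cite{cs}, and our proof of~\ref{W2} is a polar form of
the vertex figure argument given there. Lemma~\ref{lem:polygon} realizes a
dissected polygon as a farthest-point Delaunay subdivision with prescribed
angles. Without the angles, such realizations are known~\cite{biedl}; for the
nearest-point version see~\cite{dillencourt,ars}. Building a Delaunay subdivision
from its angles is an idea from the work of Rivin~\cite{rivin}, and the lift of
circles to planes is classical~\cite{brown}. Deforming polyhedra away from a
degenerate quadric is a theme of~\cite{dms}, where that quadric is a cylinder;
here it is a pair of planes. Finally, the equivalence of walks and weights is
in~\cite{cs}, see also~\cite{bps}. We prove it by the argument for Kotzig's theorem
on alternating Euler tours~\cite{kotzig}.
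\end{remark}

\begin{remark}
Chen and Schlenker also parametrize \emph{all} weakly inscribed polyhedra, by
their dihedral angles and by the structures induced on their boundaries. We
neither use nor reprove these parametrizations. In particular, we do not claim
that the polyhedron constructed from $w$ has dihedral angles $w$.
\end{remark}

Section~\ref{sec:def} fixes the setting, and Section~\ref{sec:overview} outlines
the argument. The conditions of Theorem~\ref{thm:lp} are shown to be necessary in
Section~\ref{sec:nec}, and sufficient in Sections~\ref{sec:constr}
and~\ref{sec:deform}. Section~\ref{sec:comb} passes from weights to walks.

\section{Definitions}\label{sec:def}

\subsection{The sphere and its two sheets}

A sphere $S\subset\RRP^3$ is the set of null lines of a form
$\ip\cdot\cdot$ of signature $(3,1)$ on $\RR^4$. In suitable linear coordinates
the quadratic form is $x_1^2+x_2^2+x_3^2-\tau^2$. A \emph{polyhedron} is a
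$3$-dimensional convex polytope in an affine chart, that is, in a hyperplane of
$\RR^4$ that misses the origin. Its points are thus vectors of $\RR^4$.

Let $P$ be a polyhedron whose vertex set $V$ lies on $S$. The sign of $\tau$
divides $V$ into two \emph{sheets} $V^+$ and $V^-$. Distinct vertices $u,v$ are
non-proportional null vectors, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sign}
\ip uv<0 \text{ if $u,v$ are in the same sheet},\qquad
\ip uv>0 \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:sheets}
$P$ is weakly inscribed if and only if both sheets are non-empty.
\end{lemma}

\begin{proof}
An interior point of $P$ is a combination of all the vertices with positive
coefficients. If one sheet is empty, the quadratic form is negative at such a
point by~\eqref{eq:sign}. If neither is empty, the form is positive at the
midpoint of two vertices from different sheets, and negative at the midpoint of
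two vertices from the same sheet. It then takes both signs on the interior of
$P$, so it vanishes somewhere in the interior.
\end{proof}

\subsection{Polyhedral graphs}

Graphs are simple, and $3$-connected planar graphs are called \emph{polyhedral}.
We draw such a graph on a topological $2$-sphere. Its faces are bounded by cycles,
and the two faces at an edge have no common vertex except the ends of that
edge. We identify edges and faces with their vertex sets.

\begin{lemma}\label{lem:recognize}
Let $\Gamma$ be a polyhedral graph, and let $X_v$, $v\in V$, be distinct points
of a $3$-dimensional affine space. Suppose that for every face $F$ some affine
function is zero at $X_v$ for $v\in F$, and positive at $X_v$ for $v\notin F$.
Then the convex hull $P$ of the points is a polyhedron with vertices $X_v$ and
$1$-skeleton $\Gamma$.
\end{lemma}

\begin{proof}
Adding the functions of the two faces at an edge $uv$ shows that $[X_u,X_v]$ is
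an edge of $P$. In particular every $X_v$ is a vertex. A face of $\Gamma$ omits
some vertex, so its function cuts out a proper face of $P$, and this face contains
a cycle of edges. Hence $P$ has dimension $3$, the face is a facet, and the cycle
is its whole boundary. Every edge of one of these facets lies in a second one.
Since all facets of $P$ can be reached by crossing edges, there are no others.
\end{proof}

\section{Overview}\label{sec:overview}

\subsection{Admissible weights}

Call $w$ \emph{admissible} for a cycle cover if it satisfies~\ref{W1}
and~\ref{W2}. Theorem~\ref{thm:lp} is contained in the next two statements.

\begin{theorem}\label{thm:nec}
The sheets of a weakly inscribed polyhedron are the vertex sets of a cycle cover
of its $1$-skeleton, and this cover has admissible weights.
\end{theorem}

\begin{theorem}\label{thm:suff}
If a cycle cover of a polyhedral graph has admissible weights, then the graph is
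the $1$-skeleton of a weakly inscribed polyhedron whose sheets are the vertex
sets of the two cycles.
\end{theorem}

\subsection{Outline of proofs}

For Theorem~\ref{thm:nec}, we find the cycles by slicing the polyhedron between
its sheets, and the weights by projecting the facets of its polar cone.

For Theorem~\ref{thm:suff}, we use coordinates
$(x,z,y)\in\RR\times\CC\times\RR$ and the quadrics
\[
S_\eps=\{xy+\eps|z|^2=0\}.
\]
For $\eps>0$ this is a sphere, with $\tau=(x-y)/2$. In the chart $x+y=1$ it is a
two-sheeted hyperboloid, which flattens to two parallel planes as $\eps\to0$.
Given points $z_v\in\CC$, we place the vertices on $S_\eps$ at
\begin{equation}\label{eq:lift}
X_v=(1,\,z_v,\,-\eps|z_v|^2)\quad(v\in V^+),\qquad
X_v=(-\eps|z_v|^2,\,z_v,\,1)\quad(v\in V^-).
\end{equation}
For small $\eps$, the facets within a sheet come from circles that enclose all
its points $z_v$. The facets between the sheets come from parallel supporting
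lines of the two point sets. In Section~\ref{sec:constr} we choose the $z_v$ so that
both kinds of facets match the graph. The only remaining danger is that a
quadrilateral between the sheets folds when $\eps$ becomes positive. We prevent
this in Section~\ref{sec:deform} by sliding the points along the circles.

\section{Necessity}\label{sec:nec}

Let $P$ be weakly inscribed. In this section, the blue edges are those joining
the two sheets, and the others are red.

\subsection{Combinatorial conditions}

\begin{lemma}\label{lem:vertex}
Let $F$ be a face of $P$, possibly $P$ itself, and let $v$ be a vertex of $F$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $F$ meets the other sheet, then $F$ has a blue edge at $v$. If $F$ has
a second vertex in the sheet of $v$, then $F$ has a red edge at $v$.
\item The blue edges of $P$ at $v$ are consecutive around $v$.
\end{enumerate}
\end{lemma}

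\begin{proof}
The affine function $\ip v\cdot$ vanishes at $v$. By~\eqref{eq:sign}, it
increases along the blue edges leaving $v$ and decreases along the red ones.
Part~(a) follows because $F$ lies in the cone with apex $v$ spanned by its edges
at $v$. Part~(b) follows because the vertex figure at $v$ is a convex polygon, and
the vertices of a convex polygon at which an affine function is positive are
consecutive.
\end{proof}

\begin{proposition}[Condition~\ref{C1}]
Each sheet is the vertex set of a cycle.
\end{proposition}

\begin{proof}
The plane $\tau=0$ cuts $P$ in a convex polygon. Its vertices put the blue edges
in a cyclic order $e_1,\dots,e_m$. Its sides correspond to the facets
$F_1,\dots,F_m$ that meet both sheets, and the blue edges of $F_k$ are exactly
$e_k$ and $e_{k+1}$. By Lemma~\ref{lem:vertex}(a), every vertex of $F_k$ lies on
one of these two edges. So the ends of $e_k$ and $e_{k+1}$ in $V^+$ are equal or
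adjacent.

Two blue edges that are consecutive around a vertex lie in a common facet, which
is some $F_k$. By Lemma~\ref{lem:vertex}, the set $\{k: v\in e_k\}$ is therefore a
non-empty cyclic interval for each $v$. The intervals of the vertices of $V^+$
partition the indices, and successive intervals belong to adjacent vertices. This
gives a cycle through $V^+$. The same argument applies to $V^-$.
\end{proof}

\subsection{Angle conditions}

Consider the polar cone
$P^*=\{n\in\RR^4:\ip nv\le0\text{ for all }v\in V\}$. Its face dual to an edge
$uv$ is a pointed $2$-dimensional cone $K_{uv}$ in the plane
$u^\perp\cap v^\perp$. This plane is Euclidean, because $u$ and $v$ span a plane of
signature $(1,1)$. Let $\theta(uv)\in(0,\pi)$ be the angle of $K_{uv}$. Put
$w=\theta$ on red edges and $w=-\theta$ on blue edges, so that~\ref{W1} holds.

\begin{proposition}[Condition~\ref{W2}]
The weights $w$ are admissible.
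\end{proposition}

\begin{proof}
Fix a vertex $v$. The quotient $v^\perp/\RR v$ is a Euclidean plane, onto which
each $u^\perp\cap v^\perp$ projects isometrically. Let $\Sigma$ be the projection
of $P^*\cap v^\perp$ to this plane.

Since $P$ lies in the cone spanned by its edges at $v$, a line $n+\RR v$ in
$v^\perp$ meets $P^*$ in the interval given by
\[
\ip nu+t\ip vu\le0\qquad\text{for all neighbors $u$ of $v$}.
\]
By~\eqref{eq:sign}, the blue edges $uv$ bound $t$ from above, and the red ones
bound it from below. There is a blue edge at $v$, and the upper ends of the
non-empty intervals are exactly the points of the blue cones $K_{uv}$. Two such
cones share at most a ray. Their projections therefore tile $\Sigma$, so the sum
of $\theta$ over the blue edges at $v$ is the angle of $\Sigma$.

If $v$ is not alone in its sheet, there is also a red edge at $v$. Using lower
ends, we see that the sum over the red edges is the same angle. If $v$ is alone,
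no interval is bounded below, so $\Sigma$ is the whole plane and its angle is
$2\pi$.
\end{proof}

This proves Theorem~\ref{thm:nec}.

\section{Construction}\label{sec:constr}

In this section and the next, $\Gamma$ is a polyhedral graph with admissible
weights $w$ for a cycle cover $C^+,C^-$, whose vertex sets are $V^+,V^-$.
By~\ref{W1} and~\ref{W2}, every vertex lies on a blue edge.

\subsection{The faces of the graph}\label{ssc:faces}

If $C^\pm$ has at least three vertices, let $D^\pm$ be the closed disk that it
bounds on the side away from $C^\mp$. Otherwise let $D^\pm=C^\pm$. The complement
of $D^+\cup D^-$ is an open annulus, whose boundary passes once through each
vertex. (It runs along both sides of a $2$-cycle.)

The blue edges cross this annulus in a cyclic order $e_1,\dots,e_m$, and cut it
into regions $F_1,\dots,F_m$. The region $F_k$ is bounded by $e_k$, $e_{k+1}$ and
a possibly trivial path in each cycle. Each of these paths has at most one edge,
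since an inner vertex of it would lie on no blue edge. As $\Gamma$ is simple, no
red edge runs through $F_k$. Thus $\Gamma$ has two kinds of faces:
\begin{itemize}
\item the \emph{side faces} $F_k=e_k\cup e_{k+1}$, which are triangles or
quadrilaterals;
\item the \emph{cells}, into which $D^\pm$ is cut by the red chords of $C^\pm$
when $|V^\pm|\ge3$.
\end{itemize}
Moreover, each set $\{k:v\in e_k\}$ is a non-empty cyclic interval, and for
$v\in V^\pm$ these intervals follow one another in the order of $C^\pm$. We orient
both cycles accordingly.

\subsection{Polygons}

\begin{lemma}\label{lem:polygon}
Let an oriented cycle $C$ with at least three vertices bound a disk that is cut
into cells by non-crossing chords. Give the edges of $C$ and the chords positive
weights $w$ with total $\pi$, and let $r_v$ be the total weight at $v$. There is a
convex polygon with vertices $z_v\in\CC$, placed counterclockwise in the order of
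$C$, whose exterior angle at $z_v$ is $r_v\in(0,\pi)$, and such that
\begin{enumerate}[label={\rm\bf(D)}]
\item\label{D} for each cell $F$, the points $z_v$ with $v\in F$ lie on a circle,
and the other vertices of the polygon lie strictly inside this circle.
\end{enumerate}
\end{lemma}

\begin{proof}
For a side $e$ of a cell $F$, let $\alpha(F,e)$ be the total weight of $e$ and of
all the edges that $e$ separates from $F$. These numbers add up to $\pi$ over the
sides of $F$. If $e$ is an edge of $C$, then $\alpha(F,e)=w(e)$. If $e$ is a chord
between cells $F$ and $G$, then
\begin{equation}\label{eq:alpha}
\alpha(F,e)+\alpha(G,e)=\pi+w(e).
\end{equation}

Draw $F$ counterclockwise as a polygon inscribed in a circle, with each side $e$
cutting off an arc of angle $2\alpha(F,e)$. The other vertices of $F$ then see $e$
under the angle $\alpha(F,e)$, and the interior angle between consecutive sides
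$e,e'$ is $\pi-\alpha(F,e)-\alpha(F,e')$. The cells are adjacent in the pattern of
a tree. So we can glue them along the chords, one at a time, using
orientation-preserving similarities.

Let $f_0,\dots,f_d$ be the edges at $v$, in order. By~\eqref{eq:alpha}, the angles
at $v$ of the $d$ cells between them add up to
\[
d\pi-w(f_0)-w(f_d)-\sum_{j=1}^{d-1}\bigl(\pi+w(f_j)\bigr)=\pi-r_v .
\]
Hence the image of $C$ is a closed polygonal curve that turns left by
$r_v\in(0,\pi)$ at $z_v$. The total turning is $\sum_v r_v=2\pi$, so the curve
bounds a strictly convex polygon.

To prove~\ref{D}, write the circle of $F$ as $p_F=0$, where
$p_F(z)=|z-c_F|^2-\rho_F^2$. Let $F$ and $G$ share a chord $e$.
By~\eqref{eq:alpha}, the vertices of $G$ outside $e$ see $e$ under an angle larger
than $\pi-\alpha(F,e)$, so they are strictly inside the circle of $F$. The function
$p_G-p_F$ is affine and vanishes along $e$. It is therefore positive on the open
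half-plane on the side of $G$.

Now let $v\notin F$, and follow the tree of cells from $G_0=F$ to the nearest cell
$G_s$ containing $v$. By strict convexity, $z_v$ lies strictly beyond every chord
that we cross. Thus $p_{G_0}(z_v)<\dots<p_{G_s}(z_v)=0$.
\end{proof}

\subsection{The prismatoid}

\begin{proposition}\label{prop:prismatoid}
There are points $z_v\in\CC$, distinct within each of $V^+$ and $V^-$, and unit
complex numbers $n_1,\dots,n_m$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $|V^\pm|\ge3$, the points of $V^\pm$ are those of a polygon from
Lemma~\ref{lem:polygon} for the cells of $D^\pm$. In particular they
satisfy~\ref{D}.
\item For each $k$ and each sign, the maximum $h_k^\pm$ of $\re(\bar n_kz_v)$ over
$v\in V^\pm$ is attained exactly on $F_k\cap V^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the blue weights add up to $-2\pi$. This is part of~\ref{W2} if
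there is a $1$-cycle, and otherwise we rescale $w$. Divide the unit circle
counterclockwise into closed arcs $I_1,\dots,I_m$ of lengths
$|w(e_1)|,\dots,|w(e_m)|$, and let $n_k$ be the point where $I_k$ ends and $I_{k+1}$
begins. Let $J_v$ be the union of the $I_k$ with $v\in e_k$. The arcs $J_v$,
$v\in V^+$, tile the circle in the order of $C^+$.

Suppose that $|V^+|\ge2$. By~\ref{W2}, the length of $J_v$ is the total red weight
$r_v$ at $v$. Hence the red edges on $V^+$ have total weight $\pi$. If $|V^+|\ge3$,
take the polygon of Lemma~\ref{lem:polygon}. If $|V^+|=2$, then $r_v=\pi$ for both
vertices, and we take a segment. In either case the outer unit normals at the
successive vertices form successive arcs of lengths $r_v$. After a rotation, the
arc of normals at $z_v$ is $J_v$. If $|V^+|=1$, the same is true for a single
point.

Do the same for $V^-$. Now $z_v$ is maximal in direction $n_k$ among the points of
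its cycle if and only if $n_k\in J_v$, which means that
$v\in e_k\cup e_{k+1}=F_k$.
\end{proof}

\section{Deformation}\label{sec:deform}

\subsection{Sliding the vertices}

\begin{lemma}\label{lem:slide}
For $\psi\in\RR^V$ near $0$ there are points $z_v(\psi)$, smooth in $\psi$ and with
$z_v(0)=z_v$, which still satisfy~\ref{D}, and such that
\begin{equation}\label{eq:turn}
\arg\frac{z_u(\psi)-z_v(\psi)}{z_u-z_v}=\psi_u+\psi_v
\qquad\text{for every red edge $uv$}.
\end{equation}
\end{lemma}

\begin{proof}
Leave a $1$-cycle fixed, and rotate the segment of a $2$-cycle as required. For a
longer cycle, take the cells apart. In each cell, move every vertex $v$ along the
circle of that cell through the central angle $2\psi_v$. By the inscribed angle
theorem, each side $uv$ turns through $\psi_u+\psi_v$. The two copies of a chord
thus remain parallel. Starting from one cell, we can therefore glue the tree of
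cells together again by translations and positive dilations. Each cell is still
inscribed in a circle, and the strict inequalities in~\ref{D} persist by
continuity.
\end{proof}

\subsection{Planar quadrilaterals}

Let $X_v(\psi,\eps)$ be the vectors~\eqref{eq:lift} formed from the points
$z_v(\psi)$.

\begin{proposition}\label{prop:planar}
There is a continuous function $\psi(\eps)$, defined for small $\eps\ge0$ and with
$\psi(0)=0$, such that for $\eps>0$ the four vectors $X_v(\psi(\eps),\eps)$ of
each quadrilateral side face are linearly dependent.
\end{proposition}

\begin{proof}
If all side faces are triangles, take $\psi=0$. Otherwise, number the blue edges
so that $F_m$ is a quadrilateral. We will solve the $m$ equations
\begin{equation}\label{eq:system}
\psi_u-\psi_v-\arg\bigl(1+\eps\,z_u(\psi)\overline{z_v(\psi)}\bigr)=0,
\qquad uv\text{ blue},\ u\in V^+,\ v\in V^-,
\end{equation}
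with the principal branch of the argument.

At $\eps=0$, the left sides form the linear map
$\psi\mapsto(\psi_u-\psi_v)_{uv}$, and this map is onto $\RR^m$. Indeed, $e_m$ and
$e_1$ are disjoint, so each cyclic interval $\{k:v\in e_k\}$ is an ordinary
interval of $\{1,\dots,m\}$. For $k\ge2$, the edge $e_k$ has an end outside
$e_{k-1}$, which then lies on none of $e_1,\dots,e_{k-1}$. So the values on
$e_1,e_2,\dots,e_m$ can be prescribed in turn. The implicit function theorem now
gives a smooth solution $\psi(\eps)$ of~\eqref{eq:system} with $\psi(0)=0$.

Let $F_k$ be a quadrilateral with blue edges $uv$ and $u'v'$, where $u,u'\in V^+$.
For small $\eps>0$, write $a,a',b,b'$ for the deformed positions of $u,u',v,v'$ in
$\CC$. The inverse stereographic projection
$\zeta\mapsto[1:\zeta:-\eps|\zeta|^2]$ from $\CC\cup\{\infty\}$ to $S_\eps$ sends
circles to plane sections. It sends the points
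\[
a,\qquad a',\qquad \beta=-1/(\eps\bar b),\qquad \beta'=-1/(\eps\bar b')
\]
to $[X_u],[X_{u'}],[X_v],[X_{v'}]$. It is therefore enough to check that the cross
ratio
\[
\frac{(a-a')(\beta-\beta')}{(a-\beta)(a'-\beta')}
=\frac{\eps\,(a-a')(\bar b-\bar b')}{(1+\eps a\bar b)(1+\eps a'\bar b')}
\]
is real. Before the deformation, the red edges $uu'$ and $vv'$ were parallel, since
both were perpendicular to $n_k$. By~\eqref{eq:turn}, the numerator on the right
has argument $\psi_u+\psi_{u'}-\psi_v-\psi_{v'}$ modulo $\pi$.
By~\eqref{eq:system}, so does the denominator.
\end{proof}

\subsection{Convexity}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Put $X_v=X_v(\psi(\eps),\eps)$. For small $\eps>0$, positive multiples of these
vectors are distinct points of the chart $x+y=1$. They lie on the sphere $S_\eps$,
and $\tau=(x-y)/2$ is positive on $V^+$ and negative on $V^-$. By
Lemmas~\ref{lem:sheets} and~\ref{lem:recognize}, it remains to find, for each face
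of $\Gamma$, a linear form that vanishes at its vertices and is positive at all
others.

Let $F$ be a cell of $D^+$, and let $|z|^2=\re(\bar gz)+c$ be its circle after the
deformation. The coefficients $g\in\CC$ and $c\in\RR$ stay bounded as $\eps\to0$.
Take the form
\[
y+\eps\bigl(\re(\bar gz)+cx\bigr).
\]
For $v\in V^+$, its value at $X_v$ is $\eps(\re(\bar gz)+c-|z|^2)$ with
$z=z_v(\psi(\eps))$. By~\ref{D}, this is zero for $v\in F$ and positive otherwise.
For $v\in V^-$, the value is $1+O(\eps)$. For a cell of $D^-$, exchange $x$ and $y$.

Now consider a side face $F_k$. At $\eps=0$, the form
\[
h_k^+x+h_k^-y-\re(\bar n_kz)
\]
has the required signs by Proposition~\ref{prop:prismatoid}(b). Choose three
vertices $a,b,c$ of $F_k$. Two of them lie on one cycle and the third on the other,
so $X_a,X_b,X_c$ are independent at $\eps=0$. For a suitable order of the three,
the form above is thus a positive multiple of $\det(X_a,X_b,X_c,\cdot\,)$ at
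$\eps=0$. By continuity, this determinant is still positive at the vertices
outside $F_k$ for small $\eps>0$. It vanishes at $X_a,X_b,X_c$, and by
Proposition~\ref{prop:planar} at the fourth vertex of $F_k$ if there is one.
\end{proof}

\begin{example}
Take the rhombus $\pm2,\pm i$ for $V^+$ and the rhombus $\pm2i,\pm1$ for $V^-$,
each cut along its long diagonal. Property~\ref{D} holds, and no side of one
rhombus is parallel to a side of the other, so no sliding is needed. For small
$\eps>0$, formula~\eqref{eq:lift} gives a weakly inscribed tetrahedron with a
pyramid stacked on each facet. This is a classical type that cannot be strongly
inscribed~\cite{steinitz}.
\end{example}

\section{Combinatorics}\label{sec:comb}

Theorem~\ref{thm:comb} follows from Theorem~\ref{thm:lp} and the next statement.

\begin{proposition}
A cycle cover of a polyhedral graph satisfies~\ref{C2} if and only if it has
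admissible weights.
\end{proposition}

\begin{proof}[Proof when there is a $1$-cycle]
Let $v_0$ be the $1$-cycle. Every other vertex $u$ lies on a red edge. Each of the
two conditions forces a blue edge at $u$: the weights because they add up to $0$ at
$u$, and the walk because it uses a blue edge just before and just after every red
edge. So each condition implies that $v_0$ is adjacent to all other vertices.

Conversely, suppose that $v_0$ is adjacent to all other vertices. Concatenating
the triangles $v_0uu'v_0$ over all red edges $uu'$ gives a walk as in~\ref{C2}. To
obtain admissible weights, give the red edges any positive weights with total
$\pi$, and give $v_0u$ minus the total red weight at $u$.
\end{proof}

\begin{proof}[Proof when there is no $1$-cycle]
Given a walk as in~\ref{C2}, let $|w(e)|$ be the number of times it traverses $e$,
and choose the signs by~\ref{W1}. Each passage through a vertex uses one edge of
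each color, so~\ref{W2} holds.

Conversely, \ref{W1} and~\ref{W2} consist of homogeneous linear equations and
strict inequalities with integer coefficients. If they have a real solution, they
have a rational one, and hence an integer one $w$. Replace each edge $e$ by
$|w(e)|$ parallel copies. At every vertex there are now as many red edges as blue
ones, and we match them in red--blue pairs. Following the pairs decomposes the
edges into closed alternating walks. Choose the matchings so that there are as few
walks as possible. If two walks passed through the same vertex, exchanging the
blue edges of two of their pairs there would merge them. So the walks are
vertex-disjoint. As the graph is connected, there is only one, and it
satisfies~\ref{C2}.
\end{proof}

\end{document}
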